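\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,a4wide,amsthm,amsmath,amsfonts}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\opt}{\textsc{Opt}}
\newcommand{\off}{\textsc{Off}}
\newcommand{\dist}{\mathit{dist}}
\newcommand{\E}{\mathbb{E}}

\title{Tight smoothness for caching and $k$-server\\ with untrusted predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An action prediction tells an online algorithm where a good offline solution is supposed to be. Antoniadis, Coester, Eli\'a\v{s}, Polak and Simon showed that, for caching, such predictions give a competitive ratio logarithmic in the normalized prediction error $x$. They conjectured the same for weighted caching and for the $k$-server problem.

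We determine the optimal ratio for all three problems, up to constant factors, for every $x$ and every $k$. It is $\Theta(1+\min\{x/k,\log k\})$ for caching, $\Theta(\log(2+\min\{x,k\}))$ for weighted caching, and $\Theta(\log^2(2+\min\{x,k\}))$ for $k$-server. The conjecture is thus true for weighted caching and false for $k$-server. The last upper bound comes from a result without predictions: on sequences of $m$ requests, the $k$-server problem has competitive ratio $O(\log^2 m)$, however large $k$ is. Its proof uses a tree allocation theorem from a recent preprint of OpenAI.
\end{abstract}

\section{Introduction}

In the \emph{$k$-server} problem \cite{MMS}, $k$ servers occupy points of a metric space. At each time $t$ a point $r_t$ is requested and some server has to move there. The goal is to minimize the distance traveled, without knowing the future requests. \emph{Caching} is the special case of a uniform metric, and \emph{weighted caching} is that of a weighted star. The optimal randomized competitive ratio is $\Theta(\log k)$ for both \cite{Fiat,BBN}. In general metrics it is $\Omega(\log^2 k)$ \cite{BCR}, and a recent preprint gives a matching upper bound \cite{OAI}.

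A predictor can help to get below these bounds, but it may be wrong. One therefore asks for algorithms that are near-optimal with perfect predictions (\emph{consistency}), degrade slowly as the error grows (\emph{smoothness}), and never fall far behind the best algorithm without predictions (\emph{robustness}). This paper is about the best possible smoothness.

\paragraph{Action Predictions.}
We use the setup of Antoniadis et al.~\cite{ACEPS}. Together with $r_t$, the algorithm receives a configuration $P_t$ of $k$ servers. If an offline algorithm $\off$ is in configuration $O_t$ at time $t$, the \emph{prediction error} with respect to $\off$ is
\[
\eta=\sum_t\eta_t,\qquad \eta_t=\dist(P_t,O_t).
\]
We also write $\off$ for the cost of that algorithm, and we put $x=\eta/\off$.

\paragraph{Dependence on the Error.}
For every metrical task system, a ratio of $O(1+x)$ is achievable, and in that generality this is optimal \cite{ACEPS}. The central result of \cite{ACEPS} is a ratio of $O(\min\{1+\log(1+x),\log k\})$ for caching. That paper leaves open whether a better joint dependence on $x$ and $k$ exists, and it conjectures logarithmic smoothness for weighted caching and $k$-server. Abdel Sadek and Eli\'a\v{s} \cite{AE} later pointed out that even a sublinear bound was open for weighted caching. We are not aware of subsequent progress on these questions.

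\subsection{Our results}

The algorithms in the next three theorems are randomized and do not know $\eta$. Their guarantees hold against every offline algorithm $\off$. When the predictions are the configurations of an optimal solution, they pay exactly the optimal cost.

\begin{theorem}\label{thm:caching}
Caching with action predictions admits competitive ratio $O(1+\min\{x/k,\log k\})$.
\end{theorem}

Up to a constant factor, this is never worse than the bound of \cite{ACEPS}. At $x=k$ it is constant, where the earlier bound is $\Theta(\log k)$.

\begin{theorem}\label{thm:weighted}
Weighted caching with action predictions admits competitive ratio $O(\log(2+\min\{x,k\}))$.
\end{theorem}

\begin{theorem}\label{thm:server}
The $k$-server problem with action predictions admits competitive ratio $O(\log^2(2+\min\{x,k\}))$.
\end{theorem}

All three bounds are optimal over the whole range of parameters. In particular, the conjecture of \cite{ACEPS} fails for $k$-server.

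\begin{theorem}\label{thm:lower}
For each of the three problems, every $k$ and every $\bar x\ge0$, there is a space of $k+1$ points with the following property. If a randomized algorithm is $c$-competitive on all inputs whose error with respect to an optimal solution is at most $\bar x\cdot\opt$, then
\[
c=\begin{cases}
\Omega(1+\min\{\bar x/k,\log k\})&\text{for caching,}\\
\Omega(\log(2+\min\{\bar x,k\}))&\text{for weighted caching,}\\
\Omega(\log^2(2+\min\{\bar x,k\}))&\text{for $k$-server.}
\end{cases}
\]
\end{theorem}

The upper bounds share one idea. We consult the predictor once every $m$ steps, with a random offset, and so see only a $1/m$ fraction of its error in expectation. Between two consultations we face an instance with just $m$ requests. For the two caching problems such instances are easy to handle. For $k$-server they are the main difficulty, and we prove the following.

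\begin{theorem}\label{thm:horizon}
For every finite metric space, every $k$, every initial configuration and every $m\ge2$, some randomized online algorithm has expected cost $O(\log^2m)\cdot\opt$ on all sequences of at most $m$ requests.
\end{theorem}

Theorem~\ref{thm:horizon} uses the tree allocation theorem of the preprint \cite{OAI}, which we state in Appendix~\ref{sec:trees}. Theorem~\ref{thm:server} also uses the main theorem of \cite{OAI} when $x>k$. With the tree algorithm of Bubeck et al.~\cite{BCLLM} in its place, the same proofs give $O(\log^3m)$ and $O(\log^3(2+x))$. Theorems~\ref{thm:caching}, \ref{thm:weighted} and~\ref{thm:lower} do not depend on \cite{OAI}. Our algorithm for caching is explicit. The other two are obtained through the minimax theorem, and we make no claim about their running time.

\subsection{Related work}

\paragraph{Results on Caching.}
With action predictions, Abdel Sadek and Eli\'a\v{s} \cite{AE} obtain consistency $1$ and logarithmic smoothness from few queries. A different line of work predicts the time at which each page is next requested \cite{LV,Rohatgi,Wei}. The bound of Wei \cite{Wei} has the same form as Theorem~\ref{thm:caching}, but it refers to a different error measure, which is incomparable with ours \cite{ACEPS}. For weighted caching, such predictions do not help in the worst case \cite{ACEPS,JPS}. They do help when there are few weight classes \cite{BCKPV} or when requests are stochastic \cite{CC}.

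\paragraph{Infrequent Advice.}
Synchronizing with an advisor at regular intervals goes back to Emek et al.~\cite{EFKR}. It has been used to save queries for metrical task systems \cite{AE} and for metric matching \cite{SV}. We use it to reduce the effect of the error.

\paragraph{Results on $k$-Server.}
The ratio $O(\log^2k)$ of \cite{OAI} says little about $m$ requests when $k$ is much larger than $m$. Only $O(m)$ servers are ever needed, but which ones is revealed online. Our proof builds its own changing embedding into trees. It takes from \cite{OAI} the use of conditional distributions of the optimum, and the idea of chronological lists of centers, sorted into tiers by mass ratios and retired at random. Since we only have $O(\log m)$ scales, we can give a short self-contained analysis of such lists. We also use the random partitions of \cite{Bartal,CKR,FRT}.

\section{Preliminaries}

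All metric spaces $(M,d)$ are finite. A \emph{configuration} is a multiset of $k$ points, $\dist$ is the cost of a cheapest matching between two configurations, and $\Gamma$ is the largest value of $\dist$. Weighted caching has $d(p,q)=(w_p+w_q)/2$ for distinct pages with positive weights. This differs from paying for loads by an additive constant. In both caching problems, the initial configuration and the predictions are sets. Requests and predictions are fixed in advance, balls are closed, and $\log$ has base $2$.

Every algorithm can be made \emph{lazy} at no extra cost, so that in each step it moves only the server that serves the request. A lazy solution assigns to each request a distinct \emph{source}, which is an initial server or an earlier request, and pays the distance between the two.

\begin{definition}
An algorithm is \emph{$c$-competitive} against $\off$ if its expected cost is at most $c\cdot\off+\alpha$, where $\alpha$ may depend on $M$ and $k$ but not on the input. It is \emph{$(c,m)$-competitive} if its expected cost is at most $c\cdot\opt$, with no additive term, on all sequences of $m$ requests.
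\end{definition}

The second guarantee extends to shorter sequences, by repeating their last request. The next lemma connects the two notions. Resets of this kind also appear in \cite{EFKR2,OAI}.

\begin{lemma}\label{lem:repeat}
Let $X$ consist of $k$ distinct points, and suppose that no algorithm starting in $X$ is $(c,m)$-competitive. Then there are $\gamma>0$, a random sequence of $m$ requests (a \emph{game}) and a fixed sequence (a \emph{reset}) with the following properties. Let $\sigma_n$ consist of $n$ independent games, each followed by a reset, and let all algorithms start in $X$.
\begin{enumerate}
\item[(a)] Some optimal solution for $\sigma_n$ is in $X$ throughout every reset.
\item[(b)] Every online algorithm has expected cost at least $\frac c2\,\E[\opt(\sigma_n)]+n\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are finitely many sequences of length $m$ and finitely many deterministic algorithms for them. By the minimax theorem, there are $\gamma>0$ and a random game on which every algorithm starting in $X$ pays at least $c\,\E[\opt]+\gamma$ in expectation.

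The reset makes $N$ passes over the points of $X$, where $N$ times the smallest positive distance is at least $2\Gamma$. A solution either visits $X$ during the reset or moves in every pass. In both cases, if it enters the reset in $Y$ and leaves it in $Y'$, it pays at least $\dist(Y,X)+\dist(X,Y')$. This gives (a). It also lets us charge an online algorithm as if it began each game in $X$, so it pays at least $c\,\E[\opt]+\gamma$ per game. Offline, we can serve each game optimally and return to $X$, for at most twice the optimum of the game. This gives (b).
\end{proof}

In particular, a $c$-competitive algorithm without predictions yields a $(2c,m)$-competitive one for every $m$, from any $k$ distinct points. The same holds if each distribution of inputs has its own algorithm with expected cost at most $c\,\E[\opt]+\alpha$, for a common $\alpha$.

\begin{lemma}\label{lem:combine}
Given finitely many online algorithms, there is one whose expected cost is at most $3$ times the smallest of their expected costs, plus a constant. It pays exactly $\opt$ when the predictions are the configurations of an optimal solution.
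\end{lemma}
\begin{proof}
Blum and Burch \cite{BB} combine $n$ algorithms into one, $B$, whose expected cost is at most $\frac54$ times that of the best, plus $O(\Gamma\log n)$. We follow the predictions as long as they contain the request and their total movement exceeds the optimum of the current prefix by at most $\Gamma$. An optimal solution always passes this test. If the test ever fails, we switch to $B$ for good. The total cost is at most that of $B$ plus $\opt+2\Gamma$.
\end{proof}

\section{Smoothness from Short Inputs}

\begin{lemma}\label{lem:window}
Suppose that there is a $(c,m)$-competitive algorithm from every configuration. Then there is an algorithm $A_m$ with action predictions whose expected cost, for every $\off$, is at most
\[
(2c+1)\cdot\off+(2c+2)\cdot\eta/m .
\]
\end{lemma}
\begin{proof}
Choose $u\in\{1,\dots,m\}$ uniformly, and call the times $0,u,u+m,u+2m,\dots$ \emph{checkpoints}. Let $P_0$ be the initial configuration, so that $\eta_0=0$. After serving the request at a checkpoint $a$, algorithm $A_m$ moves to $P_a$ and starts a fresh $(c,m)$-competitive algorithm from there.

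Let $b$ be the next checkpoint or the end of the input. Let $C$ and $F$ be the costs of the fresh algorithm and of $\off$ during $(a,b]$. The optimum for these requests, starting in $P_a$, is at most $\eta_a+F$. Hence $\E[C\mid u]\le c(\eta_a+F)$. If $b$ is a checkpoint, the move to $P_b$ costs at most
\[
C+\dist(P_a,P_b)\le C+\eta_a+F+\eta_b .
\]
Summing, the expected cost given $u$ is at most $(2c+1)\off+(2c+2)\sum_a\eta_a$, where $a$ ranges over the checkpoints. Each time $t\ge1$ is a checkpoint with probability $1/m$.
\end{proof}

\subsection{First warm-up: Caching}

\begin{proof}[Proof of Theorem~\ref{thm:caching}]
We give a $(2,m)$-competitive algorithm for $m=\lceil k/3\rceil$. Call a page of the initial cache \emph{untouched} until it is requested or evicted. On a page fault, evict a uniformly random untouched page.

Each request touches at most one page. So at any eviction there are at least $k-m+1\ge 2k/3$ untouched pages, and at most $m-1\le k/3$ of them are requested later. Thus each eviction causes a later fault with probability at most $1/2$. Every other fault is the first request to a page outside the initial cache, and there are at most $\opt$ of those. The expected number $F$ of faults therefore satisfies $F\le\opt+F/2$.

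By Lemma~\ref{lem:window}, $A_m$ has expected cost at most $5\,\off+18\,\eta/k$. We combine it with the $O(\log k)$-competitive marking algorithm \cite{Fiat} using Lemma~\ref{lem:combine}.
\end{proof}

\subsection{Second warm-up: Weighted caching}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Weighted caching has an $O(\log k)$-competitive algorithm \cite{BBN}. By Lemma~\ref{lem:repeat}, it has an $(O(\log m),m)$-competitive one whenever $k\le m$ and $m\ge 2$.

Let $k>m$. Call the $m$ lightest pages of the initial cache, and their servers, \emph{light}, and call the other initial pages and servers \emph{heavy}. We never move a heavy server, we drop all requests to heavy pages, and we run the algorithm for cache size $m$ on the rest.

The optimum of this smaller instance is at most $\opt$. Indeed, a lazy optimal solution uses at most $m$ servers, so each heavy server it uses can be replaced by a distinct light server that it does not use. Skipping the dropped requests does not lengthen any route. Reaching a page that is not heavy costs no more from a light page than from a heavy one.

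So there is an $(O(\log m),m)$-competitive algorithm for every $k$. We combine $A_2,\dots,A_{k+1}$ and the algorithm of \cite{BBN} using Lemma~\ref{lem:combine}. If $x\le k$, then $A_m$ with $m=\max\{2,\lceil x\rceil\}$ has expected cost $O(\log m)\cdot\off$. Otherwise the bound of \cite{BBN} applies.
\end{proof}

The last paragraph also derives Theorem~\ref{thm:server} from Theorem~\ref{thm:horizon}. For $x>k$ we use the main theorem of \cite{OAI}, which gives an $O(\log^2(k+1))$-competitive algorithm in every metric space.

\section{The $k$-Server Problem on Short Inputs}

In this section we prove Theorem~\ref{thm:horizon}. We distribute the requests among trees that have $O(m)$ servers each. Passing to the trees costs one factor of $\log m$, and serving the requests there costs another.

A \emph{$\tau$-tree} is a rooted tree with all leaves at the same depth, together with a scale $\lambda>0$. Two distinct leaves whose lowest common ancestor has depth $i$ are at distance $\lambda\tau^{-i}$. Appendix~\ref{sec:trees} derives the following from \cite{OAI}.

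\begin{lemma}\label{lem:tree}
There is an absolute constant $\tau\ge128$ such that, on every $\tau$-tree, from any $k\ge2$ distinct leaves and for every $m$, there is an $(O(\log k),m)$-competitive algorithm.
\end{lemma}

\subsection{Two simplifications}

\begin{lemma}\label{lem:budget}
Suppose that for every $D>0$, and every distribution on sequences of length $m$ with $\opt\le D$, some online algorithm has expected cost at most $cD$. Then there is an $(8c,m)$-competitive algorithm.
\end{lemma}
\begin{proof}
By the minimax theorem, some randomized algorithm $B_D$ has expected cost at most $cD$ on every sequence with at most $m$ requests and $\opt\le D$. We do not move while the optimum of the prefix is zero. Afterwards we follow $B_D$, simulated from the beginning, where $D$ is the optimum of the prefix rounded up to a power of two. A switch can be routed through the initial configuration, so each $B_D$ contributes at most $2cD$ in expectation. The values of $D$ sum to at most $4\,\opt$.
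\end{proof}

From now on, $D$ and such a distribution are fixed and known to the algorithm. For a point $y$, let $\delta(y)$ be the distance to the nearest initial server. Let $\rho(y)$ be the distance to the $9m$-th nearest one, or $\infty$ if $k<9m$. Put
\[
\pi(y)=\min\{\rho(y),mD\}.
\]
The functions $\delta$ and $\pi$ are $1$-Lipschitz, and so is $\rho$ when it is finite. A \emph{relaxed} algorithm is a lazy algorithm that may also serve $r_t$ by \emph{creating} a new server there, at price $\pi(r_t)$.

\begin{lemma}\label{lem:create}
A relaxed online algorithm can be turned into an ordinary one whose expected cost is at most $4$ times as large on every sequence of length $m$ with $\opt\le D$.
\end{lemma}
\begin{proof}
Fix the input and the random choices of the relaxed algorithm. Let $U$ be the set of initial servers that it uses as sources, so $|U|\le m$. Suppose first that it only creates servers at points with $\rho\le mD$.

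We use the same source as the relaxed algorithm whenever we can. If it creates a server at $r_t$, or uses an initial server that we have already taken, we \emph{steal} one. That is, we take a uniformly random unused server among the $9m$ initial servers nearest to $r_t$.

Let the potential be $2\sum_s\rho(s)$, summed over the stolen servers $s\in U$ that the relaxed algorithm has not used yet. A steal has at least $8m$ candidates, so it picks a member of $U$ with probability at most $1/8$. Each candidate $s$ has $\rho(s)\le2\rho(r_t)$. The cost of the steal plus the expected increase of the potential is thus at most $\frac32\rho(r_t)\le2\rho(r_t)$. For a creation, this is twice its price. If the steal replaces a source $s$, the potential also drops by $2\rho(s)$, and $2\rho(r_t)-2\rho(s)\le2d(s,r_t)$. So we pay at most twice the relaxed cost in expectation.

If the relaxed algorithm ever creates a server at a point with $\rho>mD$, it pays $mD$. From then on we move, in each step, to the final configuration of an optimal solution for the prefix. These configurations are within distance $D$ of the initial one. Hence this adds at most our cost so far plus $2mD$.
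\end{proof}

\subsection{Algorithm}

For every input, fix a lazy optimal solution and call it the \emph{comparator}. Let $\mu_t(B)$ be the expected number of its servers in a set $B$ after step $t$, conditioned on $r_1,\dots,r_t$. The algorithm can compute $\mu_t$, and $\mu_t(\{r_t\})\ge1$.

We use \emph{levels} $j=0,\dots,J$ with scales $\lambda_j=mD\tau^{-j}$, where $J=\lceil2\log_\tau m\rceil$. Thus $J=O(\log m)$ and $\lambda_J\le D/m$. We draw $\theta,\theta'$ uniformly from $[1,2]$ and a uniformly random order of the initial servers, all independently. At level $j$, a point $y$ gets a \emph{label} as follows.
\begin{itemize}
\item It is \emph{blank} if $\pi(y)<9\theta\lambda_j$. All blank points have the label $\bot$.
\item It is \emph{anchored} if it is not blank and $\delta(y)\le\theta'\lambda_j$. Its label is the first initial server, in the random order, within distance $\theta'\lambda_j$ of $y$.
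\item Otherwise it is \emph{free}. Its label changes over time and is defined next.
\end{itemize}

\paragraph{Labels of Free Points.}
Fix a level and rescale distances so that $\lambda_j=1$. Let
\[
g_t=\frac{\mu_t(B(r_t,8))}{\mu_t(B(r_t,1/16))}.
\]
There are \emph{tiers} $h=1,2,4,\dots$, up to the first one with $2^h\ge10m$. Each tier keeps a list of \emph{centers}, which is initially empty. The \emph{age} of a center is the number of later centers of its tier within distance $6$ of it. For a tier $h$, define
\[
\psi(y)=\min\Big\{1,\ 4\delta(y),\ \min_z\big(4d(y,z)+\mathrm{age}(z)/2^{h+3}\big)\Big\},
\]
where $z$ ranges over all centers inserted into the tier so far. When $r_t$ arrives, we insert a center at $r_t$ into every tier in which $g_t\le2^h$ and $\psi(r_t)=1$. The insertions depend only on the requests.

Let $\Lambda=2^{8h}$. Each center of tier $h$ independently draws
\begin{itemize}
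\item a \emph{radius} $1+Z$, where $Z\in[0,1]$ has density proportional to $(2\Lambda)^{-Z}$, and
\item a \emph{lifetime} $\min\{\Lambda,2^{h+3}+Y\}$, where $Y\in\{1,2,\dots\}$ is geometric with success probability $4^{-h}$.
\end{itemize}
A center is \emph{live} while its age is less than its lifetime, and then it \emph{retires}. The \emph{owner} of $y$ in a tier is the earliest live center whose ball contains $y$, if there is one. The label of a free point is its owner in the lowest tier in which it has one, and is ``undefined'' if there is no such tier. Centers are named by their tier and insertion time.

Call the level \emph{relevant} for $r_t$ if $\pi(r_t)\ge9$. This holds whenever $r_t$ is not blank. In that case $B(r_t,8)$ contains fewer than $9m$ initial servers. The comparator moves at most $m$ servers, so $\mu_t(B(r_t,8))\le10m$ and $g_t\le10m$. Let $h_t$ be the lowest tier with $g_t\le2^{h_t}$, and note that $h_t\le1+2\log g_t$.

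\begin{lemma}\label{lem:basic}
(a) In tier $h$, at most $\Lambda$ centers of age less than $\Lambda$ lie within distance $3$ of any point.
(b) If $r_t$ is free, then after the insertions of step $t$ it has an owner in every tier $h\ge h_t$.
\end{lemma}
\begin{proof}
In (a), any two such centers are within distance $6$, so all the others count towards the age of the earliest. In (b), we have $\psi(r_t)<1$ after the step, while $\delta(r_t)>1$. So some center within distance $1/4$ has age less than $2^{h+3}$. It is live and its ball contains $r_t$.
\end{proof}

\paragraph{Groups and Trees.}
We return to the original distances. Every point is blank at level $0$, and a point that is not blank at some level is not blank at any later level. A request that is blank at all levels is served by a creation, at price at most $18\lambda_J$.

Any other request belongs to the \emph{group} given by its first non-blank level $j\ge1$ and its label at that level. Here the labels of $r_t$ are taken after the insertions of step $t$, and by Lemma~\ref{lem:basic}(b) they are all defined. Initial servers are never free, and we put them into groups by the same rule. We will use that
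\begin{equation}\label{eq:close}
\text{two points with the same server or center as level-$i$ label are within distance $4\lambda_i$,}
\end{equation}
even if the labels are taken at different times. In particular, a group that receives a request contains fewer than $9m$ initial servers.

A group with first level $j$ has a $\tau$-tree of scale $\lambda_j$. Its vertices are all possible strings of labels for the levels $j+1,\dots,J$ and their prefixes, followed by one extra level. A request goes to a designated leaf below its string of labels. Each initial server of the group gets a leaf of its own below its string. Finally, $m$ \emph{spare} servers start on separate paths hanging from the root. This tree does not depend on the requests, and it has between $m$ and $10m$ servers on distinct leaves.

Each group runs a lazy version of the algorithm of Lemma~\ref{lem:tree}, with fresh randomness. When it first uses a spare server, our relaxed algorithm creates a server. Otherwise we use the same source as the group does.

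\subsection{Competitive analysis}

We follow the labels of the comparator's servers. In each step we first update the lists and then move the server. Let $N_j$ be the total number of times that the level-$j$ label of one of these servers changes.

\begin{lemma}\label{lem:groups}
The expected cost of the relaxed algorithm is $O(\log m)\cdot\big(D+\E\sum_j\lambda_jN_j\big)$.
\end{lemma}
\begin{proof}
In a group with first level $j$, using a spare server costs $\lambda_j$ in the tree. The creation costs less than $18\tau\lambda_j$, since the request is blank at level $j-1$. By \eqref{eq:close}, any other move costs at most $4$ times its length in the tree, plus $4\lambda_J$. So we pay $O(1)$ times the total cost in the trees, plus $O(m\lambda_J)=O(D)$. By Lemma~\ref{lem:tree}, it remains to show that the optima of the groups sum to $O(D+\sum_j\lambda_jN_j)$.

Consider a request $r_t$ in a group with first level $j$, and let $s$ be its source in the comparator. Let $i$ be the first level at which the labels of $s$ and $r_t$ differ, each taken at its own time. If $s$ is in the same group, we use it as the source. This costs $\tau\lambda_i$, or at most $\lambda_J$ if no label differs. Otherwise $i\le j$, and we use a new spare server at cost $\lambda_j\le\lambda_i$. Whenever $i$ exists, the comparator's server changed its level-$i$ label between $s$ and $r_t$. Different requests are charged to different changes.
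\end{proof}

For the next three lemmas, fix a level and rescale so that $\lambda_j=1$. The comparator then moves a total distance of at most $D/\lambda_j$. Let $n_t^{\rm in}$ and $n_t^{\rm out}$ be the numbers of its servers in $B(r_t,1/16)$ and $B(r_t,8)$ after step $t$.

\begin{lemma}\label{lem:insert}
If $I$ is the set of insertion times of tier $h$, then $\E\sum_{t\in I}n^{\rm out}_t\le11\cdot2^hD/\lambda_j$.
\end{lemma}
\begin{proof}
Let $\Psi$ be the sum of $\psi$ over the comparator's servers. Initially $\Psi=0$. In this proof only, let each move precede the insertion of its step. Since $\psi$ is $4$-Lipschitz, the moves increase $\Psi$ by at most $4D/\lambda_j$ in total.

An insertion requires $\psi(r_t)=1$. On $B(r_t,1/16)$ it therefore lowers $\psi$ from at least $3/4$ to at most $1/4$. Elsewhere, aging raises $\psi$ by at most $2^{-h-3}$, and only inside $B(r_t,8)$. As $\Psi\ge0$,
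\[
\frac12\sum_{t\in I}n^{\rm in}_t\le\frac{4D}{\lambda_j}+2^{-h-3}\sum_{t\in I}n_t^{\rm out}.
\]
The event $t\in I$ is determined by $r_1,\dots,r_t$ and implies $g_t\le2^h$. Hence $\E\sum_{t\in I}n^{\rm out}_t\le2^h\,\E\sum_{t\in I}n^{\rm in}_t$. Together these give $\frac38\,\E\sum_{t\in I}n^{\rm in}_t\le4D/\lambda_j$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:retire}
Fix the input, an insertion of tier $h$ at time $t$, and a point $y$. The owner of $y$ in this tier retires at that insertion with probability at most $2\cdot4^{-h}$, and only if $y\in B(r_t,8)$.
\end{lemma}
\begin{proof}
Only centers within distance $6$ of $r_t$ age, and radii are at most $2$. This gives the second claim. For the first, condition on the radii. A lifetime $L$ satisfies
\[
\Pr[L=a+1]\le4^{-h}\Pr[L>a]+\Pr[L=\Lambda]\qquad\text{for all }a\ge0.
\]
Consider the centers of age less than $\Lambda$ whose balls contain $y$. For each of them, apply the inequality with its age $a$, and multiply by the probability that none of the earlier ones is live. The first terms sum to at most $4^{-h}$, because $y$ has at most one owner. By Lemma~\ref{lem:basic}(a), the second terms sum to at most $\Lambda\Pr[L=\Lambda]\le\Lambda\exp(-4^{-h}\Lambda/2)\le4^{-h}$.
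\end{proof}

Let $\Phi$ be the number of pairs of a comparator's server and a tier such that the server is at a free point with no owner in that tier. Initially $\Phi=0$. Let $S_t(u)$ be the number of initial servers in $B(r_t,u)$, and put
\[
f_t=\frac{1+S_t(3)}{1+S_t(1/2)},\qquad
w_t=\begin{cases}1+\log g_t+\log f_t&\text{if the level is relevant for $r_t$,}\\ 1&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:move}
Fix the input, and suppose that in step $t$ the comparator moves a server over distance $\ell$ from $y$ to $r_t$. The probability that this move changes the server's label, plus the expected increase of $\Phi$ due to the move, is $O(\ell w_t)$.
\end{lemma}
\begin{proof}
The threshold $9\theta$ separates $\pi(y)$ from $\pi(r_t)$ with probability at most $\ell/9$. If the level is not relevant, then $r_t$ is blank, $\Phi$ does not increase, and we are done.

Let the level be relevant. By Lemma~\ref{lem:basic}(b), after the move the server contributes at most $\log h_t$ to $\Phi$. So the label change and the increase of $\Phi$ together never exceed $1+\log h_t=O(w_t)$. This settles the case $\ell>1/2$. It also pays for the event that $y$ and $r_t$ are not of the same kind (blank, anchored or free), whose probability is at most $\ell/9+\ell$. Two blank points cost nothing. Let $\ell\le1/2$ and consider the two remaining cases.

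\emph{Both points are anchored.} We argue as in \cite{CKR,FRT}. Say that an initial server \emph{covers} the points within distance $\theta'$ of it. List the $S_t(1/2)$ servers of $B(r_t,1/2)$ first, and then the others by increasing distance to $\{y,r_t\}$. The labels differ only if the first server in the random order that covers one of the points covers exactly one. The $i$th server of the list covers exactly one with probability at most $\ell$, and only if $S_t(1/2)<i\le S_t(3)$. In that case every earlier server of the list covers at least one. It precedes all of them in the random order with probability $1/i$. Summing over $i$ gives at most $\ell(1+\ln f_t)$.

\emph{Both points are free.} By Lemma~\ref{lem:basic}(b), the label changes or $\Phi$ increases only if the two points differ in their owner, or in having one, in some tier $h\le h_t$. Each such tier contributes at most $2$. Fix a tier and condition on the lifetimes. With $\beta=\ln(2\Lambda)=O(h)$, the density of $Z$ at $u\in[0,1]$ is
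\[
\beta\Big(\Pr[Z\ge u]+\frac1{2\Lambda-1}\Big).
\]
So if the ball of a center contains at least one of the two points with probability $p$, it contains exactly one with probability at most $\ell\beta(p+1/\Lambda)$. By Lemma~\ref{lem:basic}(a), at most $\Lambda$ live centers have $p>0$. For each of them, multiply by the probability that no earlier live ball contains either point, and sum. The owners differ with probability at most $2\ell\beta$. The sum over the tiers $h\le h_t$ is $O(\ell h_t)=O(\ell w_t)$.
\end{proof}

We can now finish the proof.

\begin{theorem*}[Restated Theorem~\ref{thm:horizon}]
From every configuration and for every $m\ge2$, the $k$-server problem has an $(O(\log^2m),m)$-competitive algorithm.
\end{theorem*}
\begin{proof}
Fix a level $j$. An insertion can change the ownership of a free point in its tier in only two ways. First, the point may have had no owner and gain one. For a server at that point, the drop of $\Phi$ pays for any resulting label change. Second, its owner may retire, which causes at most one label change and increases $\Phi$ by at most one.

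At most $n^{\rm out}_t$ servers are in $B(r_t,8\lambda_j)$ before the move of step $t$, since that move ends in the ball. By Lemmas~\ref{lem:insert} and~\ref{lem:retire}, the expected total contribution of retirements is at most
\[
\sum_h2\cdot(2\cdot4^{-h})\cdot11\cdot2^hD/\lambda_j=O(D/\lambda_j).
\]
Let $d_t$ be the original length of the comparator's move in step $t$, and add the level as a subscript to $w_t$, $g_t$ and $f_t$. Since $\Phi$ starts at $0$ and is nonnegative, Lemma~\ref{lem:move} gives
\[
\E[\lambda_jN_j]=O\Big(D+\E\sum_td_t\,w_{t,j}\Big).
\]

For a fixed $t$, the relevant levels form an interval. Because $\tau\ge128$, the numerator of $g_{t,j+1}$ is at most the denominator of $g_{t,j}$, and likewise for $f$. At relevant levels all numerators are at most $10m$, and all denominators are at least $1$. The products of the $g_{t,j}$ and of the $f_{t,j}$ over these levels therefore telescope to at most $10m$ each. Hence $\sum_jw_{t,j}=O(J+\log m)=O(\log m)$ on every input. As $\sum_td_t\le D$, we obtain
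\[
\E\sum_j\lambda_jN_j=O(D\log m).
\]
By Lemma~\ref{lem:groups}, the relaxed algorithm has expected cost $O(D\log^2m)$. Lemmas~\ref{lem:create} and~\ref{lem:budget} complete the proof.
\end{proof}

\section{Lower Bounds}

We now prove Theorem~\ref{thm:lower} by showing that hard short inputs also limit smoothness. On a space with one more point than servers, we may assume that the servers occupy distinct points. A configuration is then given by the uncovered point, the \emph{hole}.

\begin{lemma}\label{lem:transfer}
Let $M_0$ have $k_0+1$ points and distances in $[1,\Delta]$. Suppose that, from some $k_0$ distinct points, no algorithm for $k_0$ servers is $(c,m)$-competitive. Then for every $k\ge k_0$ there is a space $M\supseteq M_0$ of $k+1$ points on which no algorithm for $k$ servers is $(c/2)$-competitive on all inputs with $\eta\le m\Delta\cdot\opt$. Here the error is measured against an optimal solution. If $M_0$ is a weighted star, so is $M$.
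\end{lemma}
\begin{proof}
Add $k-k_0$ \emph{far} points, each holding a server and at distance more than $(m+1)\Delta$ from all other points. In a star these are very heavy pages. Let $X$ be the resulting configuration. No algorithm starting in $X$ is $(c,m)$-competitive. Otherwise we could imitate it on $M_0$ until it moves a far server, and then finish greedily for at most $m\Delta$, which is less than that move costs.

Take $\sigma_n$ from Lemma~\ref{lem:repeat}, with the optimal solution from part (a). This solution never moves a far server, because a game and the return to $X$ can be served inside $M_0$ for at most $(m+1)\Delta$. During resets we predict $X$, which has no error. During a game we predict the configurations of a fixed online algorithm that starts in $X$ and moves its hole, within $M_0$, only when the hole is requested.

If a game does not request the hole of $X$, it has no error. Otherwise its error is at most $m\Delta$ and the optimal solution pays at least $1$. So $\eta\le m\Delta\cdot\opt$ always holds. The predictions can be computed online, so part (b) applies to every algorithm that uses them. Letting $n\to\infty$ proves the lemma.
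\end{proof}

\subsection{Caching and weighted caching}

Consider $k_0+1$ pages of weight $1$ and an integer $1\le b\le\log k_0$. Let $H_0$ be a set of $2^b$ pages of the initial cache. In round $i=1,\dots,b$, choose a uniformly random half $H_i$ of $H_{i-1}$ and request every page outside $H_i$. This takes at most $bk_0$ requests in total, and $\opt=1$. In each round, the hole of an online algorithm lies outside $H_i$ with probability at least $1/2$. So no algorithm is $(c,bk_0)$-competitive for $c<b/2$.

For caching, we apply Lemma~\ref{lem:transfer} with $k_0=k$ and $b=\lfloor\min\{\bar x/k,\log k\}\rfloor$. For weighted caching, we take $k_0=\min\{k,\lfloor\sqrt{\bar x}\rfloor\}$ and $b=\lfloor\log k_0\rfloor$. In both cases $bk_0\le\bar x$, and we obtain a lower bound of $\Omega(b)$. When $\bar x$ or $k$ is too small for $b\ge1$, the trivial bound $1$ suffices. This proves the first two cases of Theorem~\ref{thm:lower}.

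\subsection{The $k$-server problem}

Bubeck, Coester and Rabani \cite{BCR} construct, for every large $N$, a space with $n\le N$ points on which the randomized competitive ratio for $n-1$ servers is $\Omega(\log^2N)$. It is the shortest-path metric of a connected unweighted graph, so its distances lie in $[1,n]$. We show that polynomially many requests suffice to force this ratio. The tracking step in the proof adapts a device of Cosson and Massouli\'e \cite{CM}.

\begin{lemma}\label{lem:filter}
Consider $n-1$ servers on $n$ points with distances in $[1,n]$. If some algorithm $A$, started from distinct points, is $(c,4n^3)$-competitive with $c\le n$, then there is an $8c$-competitive algorithm.
\end{lemma}
\begin{proof}
Let $\mu$ be the distribution of the hole of $A$, and let $W$ be the earth-mover distance. We forward a request $r$ to $A$ only if $\mu(r)\ge1/(2n)$. After processing $r$, we have $\mu(r)<1/(2n)$ in either case. After every $4n^3$ forwarded requests, we end an \emph{epoch} and restart $A$ from its initial configuration.

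Let $a$ be the expected cost of $A$ in a complete epoch, and let $o$ be the cost of a fixed optimal solution during it. Each forwarded request costs at least $1/(2n)$, so $a\ge2n^2\ge2cn$. Also $a\le c(o+n)$, and hence $a\le2co$. Including the restart, $\mu$ moves by at most $a+n\le4co$. In total, it moves by at most $4c\cdot\opt$ plus a constant.

Our own hole has a distribution $\nu$. Put $\bar\nu(y)=\nu(y)/2+1/(2n)$. Whenever $\mu$ changes, and also at the start, take an optimal transport from $\bar\nu$ to $\mu$ in which each point sends only its excess $e(y)=\max\{\bar\nu(y)-\mu(y),0\}$. From each $y$, move $\min\{\nu(y),2e(y)\}$ of the mass of $\nu$, split in the same proportions as in this transport. The cost is at most twice the resulting decrease of $W(\bar\nu,\mu)$. So the total cost is at most twice the movement of $\mu$, plus $2n$.

After such an update, every $y$ has $\nu(y)=0$ or $\bar\nu(y)\le\mu(y)$. Thus $\nu$ vanishes wherever $\mu<1/(2n)$, and in particular at the request. Moving a random hole according to these transports gives the required algorithm.
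\end{proof}

Take $N=\min\{k+1,\lfloor(\bar x/4)^{1/4}\rfloor\}$. We may assume that $N$ is large, since otherwise the trivial bound suffices. Let $R=\Omega(\log^2N)$ be the competitive ratio of the space of \cite{BCR}. We have $R\le n$, since $n-1$ servers on $n$ points admit a deterministic $(n-1)$-competitive algorithm \cite{MMS}. By Lemma~\ref{lem:filter}, no algorithm on this space is $(R/9,4n^3)$-competitive. Lemma~\ref{lem:transfer} applies with $m\Delta=4n^4\le\bar x$ and gives the lower bound $R/18$. This completes the proof of Theorem~\ref{thm:lower}. It also shows that the ratio in Theorem~\ref{thm:horizon} is optimal.

\section{Conclusion}

For these server problems, the smoothness achievable with action predictions is governed by the competitive ratio on short inputs. Caching is easy for the first $\Omega(k)$ requests, which explains the term $x/k$. With weights or in general metrics, most of the servers can be made useless, so a large $k$ no longer helps.

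Lemma~\ref{lem:window} holds for any metrical task system, and it would be interesting to find other systems that are easy on short inputs. It also remains to make the algorithm of Theorem~\ref{thm:server} efficient.

\appendix

\section{The algorithm on trees}\label{sec:trees}

We derive Lemma~\ref{lem:tree} from two known results. The first is the theorem ``Dominated tree allocation'' of \cite[Section~3]{OAI}, applied with an optimal solution as its hidden trajectory. We state only the conclusions that we need, and write $|v|$ for the depth of a vertex.

\begin{theorem*}[\cite{OAI}]
There are absolute constants $\tau_0$ and $C$ with the following property. Consider $k$ servers on a $\tau$-tree of scale $\lambda$ with $\tau\ge\tau_0$, and a distribution on request sequences of a fixed length. Then there are amounts $q_v(t)\ge0$, determined by $r_1,\dots,r_t$, such that $q_{\rm root}(t)=k$, the amounts of the children of each $v$ sum to at most $q_v(t)$, $q_{r_t}(t)\ge1$, and
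\[
\E\sum_t\sum_{v\ne\rm root}\lambda\tau^{1-|v|}\,|q_v(t)-q_v(t-1)|\le C(1+\ln(k+1))\,\E[\opt]+\alpha .
\]
The constant $\alpha$ depends only on the tree and on $k$.
\end{theorem*}

For the second result, a \emph{fractional} algorithm keeps masses in $[0,1]$ on the leaves, with total $k$ and with mass $1$ on the request. It pays the earth-mover distance between consecutive states.

\begin{theorem*}[\cite{BBMN}]
On a $\tau$-tree with $\tau>5$, every fractional online algorithm can be converted into a randomized online algorithm, losing a constant factor in cost.
\end{theorem*}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
Let $\tau=\max\{\tau_0,128\}$ and fix a distribution of inputs. We enlarge the tree so that the amounts $q_v$ become a fractional algorithm.

From each internal vertex $v$, hang a new path down to the depth of the leaves. At its end, place $q_v$ minus the sum of the amounts of the children of $v$. The change of this mass is at most the sum of the changes at $v$ and at its children, and the path has length $O(\lambda\tau^{-|v|})$. Next, give every leaf $k$ children and fill them in order with its mass, at most one unit each. Identify each original leaf with its first child. These two steps increase the cost by a constant factor, and the requested leaf now carries mass $1$.

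We round by \cite{BBMN} and make the result lazy, so that it uses only original leaves. Reaching its starting state costs a constant. For each distribution we have thus obtained an algorithm with expected cost $O(\log k)\,\E[\opt]+\alpha'$, where $\alpha'$ does not depend on the distribution. Lemma~\ref{lem:repeat} removes the additive term.
\end{proof}

If we apply Lemma~\ref{lem:repeat} to the $O(\log^2k)$-competitive tree algorithm of \cite{BCLLM} instead, Lemma~\ref{lem:tree} holds with $O(\log^2k)$. This gives the cubic bounds stated in the introduction.

\end{document}
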